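# No Better Than Counting: The Regular Languages of Softmax Transformers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Chiang showed that every formula of the temporal counting logic $\mathsf K_t[\#]$, or equivalently every C-RASP program, compiles into a future-masked softmax transformer without positional encodings. Converses have been known only for transformers that round their activations. We prove a converse for exact arithmetic: a regular language is recognized by such a transformer if and only if it is definable in $\mathsf K_t[\#]$. Nothing is assumed about depth, width, weights, precision or margin. In particular, soft attention cannot simulate average-hard attention in this architecture. Regularity cannot be dropped, because we also compile the strictly larger logic $\mathsf K_t[\#,\times]$, in which counts can be multiplied.

## 1 Introduction

When a language lies outside a logic that transformers can simulate, is that a limitation of transformers, or only of the logic?

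Yang and Chiang (2024) proved that future-masked softmax transformers without positional encodings recognize every language definable in $\mathsf K_t[\#]$. This logic is now well understood. It is equivalent to a model of fixed-precision transformers (Yang et al., 2025), and its regular languages have been characterized (Yang et al., 2026). But the compilation theorem concerns transformers over the real numbers, and no matching upper bound was known for those. With exact arithmetic, attention need not lose any information, and LayerNorm can amplify an arbitrarily small difference into a full bit.

Here, we show that on regular languages this extra power is of no use. Our contributions are as follows:

- We prove that a regular language is recognized by a real-valued transformer of this architecture **if and only if** it is definable in $\mathsf K_t[\#]$. The condition can be decided from a DFA in polynomial time (Theorem 5.6).
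- We prove that these transformers simulate $\mathsf K_t[\#,\times]$, which is strictly more expressive than $\mathsf K_t[\#]$ (Theorem 4.3).
- We deduce that no such transformer, of any depth, recognizes PARITY, the flip-flop language or the prefixes of Dyck-2, and that soft attention cannot simulate average-hard attention in this architecture (Sections 6 and 7).

## 2 Background

### 2.1 Hard and Soft Attention

Whether softmax transformers can simulate average-hard attention transformers is left open by Yang and Chiang (2024), and again by Sälzer et al. (2026). Simulations of hard attention are known when scores may grow with the input, through temperature scaling or unbounded positional embeddings (Yang et al., 2024). PARITY can also be recognized with suitable positional encodings (Chiang and Cholak, 2022; Kozachinskiy et al., 2026). We study the architecture of Yang and Chiang, which has none of these additions.

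### 2.2 C-RASP

Huang et al. (2025) connect C-RASP to length generalization, and show that it cannot express several regular languages, including the flip-flop. Yang et al. (2026) characterize all of its regular languages by wreath products of $\mathbb Z$, and decide membership in time polynomial in the syntactic monoid. The automaton condition in our Theorem 5.6 is a variant of their procedure of repeatedly dividing by $\mathbb Z$. What is new is that the condition is necessary for *transformers*.

Sälzer et al. (2026) show that *unmasked* transformers can test polynomial inequalities between letter counts. Their construction needs every position to hold the same number, which fails under masking. We multiply by a different method, which works at each prefix and can be nested.

### 2.3 Limitations of Softmax Transformers

Previous impossibility results restrict the model in one of three ways:

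- Continuity arguments need a margin at the output (Hahn, 2020; Pasten et al., 2025).
- Communication arguments for several layers need bounded precision (Chen et al., 2024).
- The exact-arithmetic bound for PARITY of Kozachinskiy et al. (2026) concerns one layer.

An information bottleneck should not be expected. Given enough continuous feedback steps, a transformer without positional encodings can recover its whole input from attention (Yin and Gao, 2026).

### 2.4 Asymptotic Expansions

We study activations on long periodic inputs through their asymptotic expansions. Expansions whose coefficients are themselves expanded in $\log z$ go back to the work of Écalle and Ilyashenko on Dulac's problem; see Speissegger (2018). We combine that idea with classical Gevrey estimates (Balser, 2000) to obtain a class of functions closed under attention. Making comparisons constant one layer at a time is also the strategy of Yang et al. (2025) for C-RASP.

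## 3 The Temporal Counting Logic $\mathsf K_t[\#,\times]$

### 3.1 Definitions

Formulas $F$ and terms $C$ are given by

$$
\begin{aligned}
F&::=Q_a\mid\neg F\mid F\wedge F\mid C\le C\mid\top\\
C&::=\#[F]\mid C+C\mid C-C\mid C\cdot C\mid 1.
\end{aligned}
$$

They are evaluated at a position $i$ of a string $w$. The formula $Q_a$ holds if $w_i=a$, and $\#[F]$ is the number of positions $j\le i$ where $F$ holds. The other symbols have their usual meanings. A formula defines the set of strings at whose last position it holds, so all languages are subsets of $\Sigma^+$. The logic $\mathsf K_t[\#]$ is the fragment without $C\cdot C$.

### 3.2 Examples

The formula $\#[Q_b]\le\#[Q_a]\cdot\#[Q_a]$ defines $\{w:|w|_b\le|w|_a^2\}$. Sälzer et al. (2026) show that the permutation-invariant languages of C-RASP are semilinear, so this language is not definable in $\mathsf K_t[\#]$.

Products can also occur under counts. The formula $\#[\#[Q_a]\cdot\#[Q_b]<\#[Q_c]]=0$ imposes a quadratic constraint on every prefix.

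## 4 From $\mathsf K_t[\#,\times]$ to Masked-Attention Transformers

### 4.1 Transformers

**Definition 4.1.** A *transformer* prepends BOS to its input, applies a word embedding, and then applies finitely many blocks $A\mapsto B$, where

$$A'=\mathit{LN}(\mathit{SA}(A)+A),\qquad B=\mathit{LN}(\mathit{FFN}(A')+A').$$

Here $\mathit{SA}$ is future-masked dot-product softmax attention, $\mathit{FFN}$ is a ReLU network with one hidden layer, and $\mathit{LN}(x)=(x-\mu)/\sqrt{\sigma^2+\varepsilon}$, with $1/0$ read as $0$. Weights are real, arithmetic is exact, and there is no positional encoding. The transformer *accepts* if a fixed affine function of its output at the last position is positive.

Like that of Yang and Chiang, our construction uses one head, uniform attention and $\varepsilon=0$. Our impossibility results allow any number of heads and any $\varepsilon\ge0$. They also allow gains and biases in LayerNorm, pre-norm blocks, gating, and real-analytic activations such as GELU.

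### 4.2 Overview of the translation

Following Yang and Chiang, we store each *register* $r$ in two dimensions as $(r,-r)$. Up to a constant factor, which we absorb into the weights, LayerNorm then scales the vector of registers to unit length. We say that the state is $\propto x$ if it equals $x/\|x\|$.

A block with zero attention can map a state $x$ to a state $\propto\psi(x)$, for any ReLU network $\psi$ with one hidden layer: take $\mathit{FFN}=\psi-\mathrm{id}$. A block with uniform attention can write prefix averages into fresh registers.

### 4.3 Multiplication using LayerNorm

The derivative of the norm at a unit vector $x$, in direction $e_j$, is $x_j$. LayerNorm therefore multiplies a small register by $x_j$, up to a second-order error.

**Lemma 4.2.** *Let $x$ be a unit vector of registers, one of which is $x_*=1/\sqrt2$, and let $y$ be further registers. At most two blocks turn the state $\propto(x,y,0)$ into the state $\propto(x,y,\nu-1)$, for either of*

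$$\nu=\sqrt{1+\|y\|^2},\qquad \nu=\sqrt{1+2x_jy_a+y_a^2+\|y\|^2}\quad(j\ne *).$$

*In the second case, $\nu-1=x_jy_a+O(\|y\|^2)$ as $y\to0$.*

*Proof.* For the second case, add register $y_a$ to register $x_j$. After normalization the state is exactly $(x+y_ae_j,y,0)/\nu$. The next block undoes the addition. Using a bias, it also writes $1-\sqrt2\,(x_*/\nu)=(\nu-1)/\nu$ into the fresh register. For the first case, omit the addition. ∎

### 4.4 Compiling formulas

**Theorem 4.3.** *For every formula of $\mathsf K_t[\#,\times]$, there is a transformer with uniform attention that outputs its truth value, as $\pm1$, at every position of every input.*

*Proof.* See Appendix A. ∎

## 5 From Real-Valued Transformers to $\mathsf K_t[\#]$

### 5.1 Transformers as functions of strings

We first isolate the properties of the architecture that we need.

**Definition 5.1.** Let $\mathcal F$ be the smallest set of functions $\Sigma^*\to\mathbb R$ that contains the constants and is closed under the following operations:

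1. Sums and products.
2. $f\mapsto\operatorname{sgn}f$, $f\mapsto|f|^{1/2}$ and $f\mapsto1/f$, with $1/0=0$.
3. $f\mapsto\Phi\circ f$, where $f$ is bounded and $\Phi:\mathbb R\to\mathbb R$ is real-analytic.
4. Attention sums. For a letter $c$, a function $h\in\mathcal F$, and vectors $\mathbf q,\mathbf k$ of bounded functions in $\mathcal F$, form
$$w\mapsto\sum_{w=w'cw''}e^{\mathbf q(w)\cdot\mathbf k(w')}\,h(w').$$

**Lemma 5.2.** *For every transformer and every nonempty string $s$, there is an $f\in\mathcal F$ such that the transformer accepts $ws$ iff $f(w)>0$.*

*Proof.* See Appendix B.1. ∎

### 5.2 A pumping theorem

Let $G$ be a finite, strongly connected directed multigraph whose edges are labeled by letters. We read walks as strings. A *loop* at a vertex $o$ is a closed walk starting at $o$. A set $X$ of loops *spans* $G$ if every weighting of the edges that sums to zero along each member of $X$ also sums to zero along every closed walk.

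**Theorem 5.3.** *Let $X$ be a finite set of loops at $o$ that spans $G$, and let $v,v'$ be walks from $o$ with the same endpoint. For every $f\in\mathcal F$ and $y\in\Sigma^*$, there is a $u\in X^*$ such that*

$$\operatorname{sgn}f(yuv)=\operatorname{sgn}f(yuv').$$

*Proof.* See Appendix C. ∎

The proof takes $u=x_1^{N_1}\cdots x_m^{N_m}$, where the $x_i$ cycle through $X$ and $N_1\gg\dots\gg N_m$. It expands $f(yuv)$ in powers and iterated logarithms of the $N_i$. For large $m$, the coefficients are polynomials in subsequence counts of $v$, and the leading one depends only on the endpoint of $v$.

The main difficulty is that a function such as $(-1)^Ne^{-N}$ has a zero expansion, although LayerNorm could read off its sign. We rule out such functions by continuing the activations into a complex sector of opening greater than $\pi$.

### 5.3 Counters on automata

For a regular language $L$, let $M_L$ be the DFA in which $w$ and $w'$ lead to the same state iff $ws\in L\Leftrightarrow w's\in L$ for all *nonempty* $s$. Whether $wa\in L$ is then determined by $a$ and the state reached on $w$. A *component* is a strongly connected component of $M_L$, together with the transitions inside it.

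**Definition 5.4.** Let $\Gamma$ be a component.

- A *congruence* is an equivalence $\approx$ on $\Gamma$ such that $p\approx p'$ implies $pa\approx p'a$ whenever $pa,p'a\in\Gamma$.
- A *counter* for $\approx$ is a map $h:\Gamma\to\mathbb R$ such that, on transitions inside $\Gamma$, the increment $h(pa)-h(p)$ depends only on $a$ and the class of $p$.
- A congruence is *stable* if all of its counters are constant on each class.

Counters are the solutions of a rational linear system. So an unstable congruence has an integer-valued counter $h$ that is not constant on some class. Splitting the classes by the value of $h$ gives a strictly finer congruence. We call this *refinement*. Starting from the congruence with one class, refinement reaches a stable congruence in fewer than $|\Gamma|$ steps.

**Lemma 5.5.** *If refinement reaches equality in every component of $M_L$, then $L$ is definable in $\mathsf K_t[\#]$.*

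*Proof.* See Appendix B.2. ∎

### 5.4 The regular languages of transformers

**Theorem 5.6.** *For a regular language $L$, the following are equivalent:*

1. *$L$ is recognized by a transformer.*
2. *$L$ is definable in $\mathsf K_t[\#]$.*
3. *In every component of $M_L$, equality is the only stable congruence.*

*These conditions can be decided in polynomial time from a DFA for $L$.*

*Proof.* Lemma 5.5 gives (3)⇒(2). The implication (2)⇒(1) is the theorem of Yang and Chiang, and also a case of Theorem 4.3.

For (1)⇒(3), suppose that $\approx$ is stable on $\Gamma$, and that $p\approx p'$ with $p\ne p'$. Let $G$ be the quotient graph. Its vertices are the classes, and it has one edge for each pair (class, letter) that occurs in a transition of $\Gamma$. Let $X$ be a finite set of loops of $\Gamma$ at $p$ whose edge-count vectors span those of all loops of $\Gamma$ at $p$.

The image of $X$ spans $G$. To see this, take a weighting of $G$ that vanishes on $X$, and hence on all loops of $\Gamma$ at $p$. The weight of a walk in $\Gamma$ from $p$ then depends only on its endpoint, and this defines a counter. By stability the counter is constant on classes. The weights therefore telescope along every closed walk of $G$.

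Let $y$ lead from the initial state to $p$, and let $v'$ lead from $p$ to $p'$ inside $\Gamma$. Choose a nonempty $s$ such that exactly one of $ys$ and $yv's$ is in $L$, and take $f$ from Lemma 5.2. In $G$, the walk $v'$ has the same endpoint as the empty walk. By Theorem 5.3, for some $u\in X^*$ the transformer gives the same answer on $yus$ and $yuv's$. But $u$ is a loop of $\Gamma$ at $p$, so exactly one of these strings is in $L$. This is a contradiction.

To decide the conditions, compute $M_L$ by minimization and run refinement in each component, solving one linear system per step. If equality is always reached, (2) holds. Otherwise (3) fails. ∎

## 6 Relationship to other formalisms

Writing $\mathsf{SMAT}$ for the languages recognized by transformers, we have

$$\mathsf K_t[\#]\subsetneq\mathsf K_t[\#,\times]\subseteq\mathsf{SMAT},$$

and all three classes contain the same regular languages.

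**Corollary 6.1.** *No transformer recognizes any language in the following table.*

| Language | Closed walks in one component |
|---|---|
| $(aa)^+$ | $aa$ |
| PARITY over $\{0,1\}$ | $0,\ 11$ |
| Flip-flop $\{a,b,e\}^*ae^*$ | $a,\ b,\ e$ |
| $\{a,b\}^*aa\{a,b\}^*$ | $b,\ ab$ |

*Proof.* In each case the component has two states. A counter for the one-class congruence gives each letter a fixed increment, and the listed walks force all increments to be zero. So that congruence is stable. ∎

The last language is one that Yang and Chiang suspected to lie outside $\mathsf K_t[\#]$. It lies outside their transformers as well.

Average-hard attention replaces softmax by the average over the positions of maximal score.

**Corollary 6.2.** *Some language is recognized by the architecture of Definition 4.1 with average-hard attention, but not with softmax attention.*

*Proof.* We recognize the flip-flop with average-hard attention. Embed each symbol by $\pm1$ registers, including a constant register, and treat BOS as a specially marked $b$. The first block writes $1/(i+1)$ into a fresh register at position $i$. LayerNorm then scales the other registers by a factor $s_i$ that strictly increases with $i$.

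In the second block, the query is positive, and the key at position $j$ is $-s_j$ for $e$ and $+s_j$ otherwise. The unique maximum is at the last symbol other than $e$. Its value says whether that symbol is $a$. ∎

The characterization extends to positional encodings that depend only on the position modulo some number. Let $\mathsf K_t[\#;\mathsf{MOD}]$ be the extension of $\mathsf K_t[\#]$ by predicates for the residues of the position.

**Corollary 6.3.** *A regular language $L$ is recognized by a transformer with a periodic positional encoding iff it is definable in $\mathsf K_t[\#;\mathsf{MOD}]$.*

*Proof.* The encoding can supply the modular predicates as initial registers in Theorem 4.3.

Conversely, suppose the period is $m$. View the transformer as one over $\Sigma\times\{1,\dots,m\}$ with no encoding. Let $L'$ be the regular language of strings of $L$ with their positions correctly numbered. Correct numbering is definable in $\mathsf K_t[\#]$: in every prefix, the counts of $1,\dots,m$ are nonincreasing and differ by at most one. Since $\mathcal F$ is closed under $\min$, the conclusion of Lemma 5.2 holds for $L'$. That is all that (1)⇒(3) uses, so $L'$ is definable in $\mathsf K_t[\#]$. Now replace each $Q_{(a,r)}$ by the conjunction of $Q_a$ and a modular predicate. ∎

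## 7 Autoregressive Transformers

Theorem 5.3 also applies to non-regular languages. A language model for Dyck-2 must determine which closing bracket may come next.

**Corollary 7.1.** *No transformer recognizes the set of prefixes of Dyck-2. Nor can a transformer decide, after every such prefix, whether `)` is a legal next symbol.*

*Proof.* Let $G$ have one vertex and two edges, labeled `(` and `[`. Let $X$ consist of both edges, and let $v$ be `(` and $v'$ be `[`. Apply Lemma 5.2 and Theorem 5.3 with $y$ empty. Take $s$ to be `)` for the first claim and `[]` for the second. In both cases the correct answers on $uvs$ and $uv's$ differ for every $u\in X^*$. ∎

## 8 Concluding Remarks

On regular languages, the lower bound of Yang and Chiang is exact, and neither non-uniform attention nor unlimited precision adds anything to it. On arbitrary languages it is not exact, since transformers can also multiply counts.

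We have not found an exact logic for all languages. In particular, Corollary 7.1 does not settle the recognition of complete Dyck-2 strings. Our upper bound also does not cover unbounded attention scores or non-periodic positional encodings.

## A Proofs: From $\mathsf K_t[\#,\times]$ to Transformers

*Proof of Theorem 4.3.* We process subformulas in order. The invariant is that, at every position, the state is $\propto(b,0)$, where $b$ is a vector of $\pm1$ truth values. The embedding supplies $\top$, the $Q_a$, and a flag for BOS. Negation and conjunction are $-b_1$ and $\min(b_1,b_2)$.

A comparison has the form $P(n_1,\dots,n_k)\ge0$, where $P$ is an integer polynomial and $n_j=\#[F_j]$. We may assume that each $F_j$ is false at BOS, by conjoining it with the negated flag. Let $n_0=1$ be the count of the flag. Choose a homogeneous polynomial $R$ of degree $D\ge1$ with $R(n_0,\dots,n_k)=2P(n_1,\dots,n_k)+1$. This is an odd integer, and it is positive iff the comparison holds.

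*Counting.* Uniform attention writes $n_j/(i+1)$ into fresh registers at position $i$. The next block appends the constant $1$ using a bias. The state is now a unit vector $x$ with $x_*=1/\sqrt2$. Its count registers are $x_j=\kappa n_j$, for some $\kappa\in(0,1)$ depending on the position. Hence $|R(x_0,\dots,x_k)|\ge\kappa^D$. The Boolean registers have magnitude at least some $c>0$ that is independent of the input.

*A small register.* Let $\eta\in(0,1)$ be a constant, and copy $y=\eta x_0=\eta\kappa$ into a fresh register. By Lemma 4.2, we can replace $y$ with $\sqrt{1+y^2}-1\in(0,y^2]$. After $D$ repetitions, the register holds a number $\tau$ with $0<\tau\le\eta\kappa^D$.

*Multiplication.* By repeated use of Lemma 4.2, we compute $\tau\mu+O(\tau^2)$ for each monomial $\mu$ of $R(x_0,\dots,x_k)$. All work registers stay $O(\tau)$, because $|x_j|\le1$. A linear combination gives

$$z=\tau R(x_0,\dots,x_k)+O(\tau^2),$$

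where the implied constant depends only on $R$. For $\eta$ small enough, $z$ is nonzero, has the sign of $R$, and satisfies $|z|\le c$.

*Restoring the invariant.* One block computes $|z|$. The next replaces each Boolean register $r$ with

$$\operatorname{ReLU}(r+|z|)-\operatorname{ReLU}(r-|z|)-|z|=|z|\operatorname{sgn}r,$$

keeps $z$, and erases the other registers. All remaining registers have equal magnitude, so the invariant holds with one more truth value. ∎

## B Proofs: From Transformers to $\mathsf K_t[\#]$

### B.1 Transformers as Functions of Strings

*Proof of Lemma 5.2.* All activations are bounded independently of the input. Indeed, LayerNorm has bounded output, attention forms convex combinations, and feed-forward layers are continuous.

Fix a layer. For each letter $a$, let $A_a(w)$ be the activation at the last position of $\mathrm{BOS}\,wa$. We show by induction on layers that its coordinates lie in $\mathcal F$.

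Position-wise operations are covered by operations 1–3, since $\operatorname{ReLU}(f)=f(1+\operatorname{sgn}f)/2$. By masking, the activation at BOS is constant, and the activation at the displayed $c$ in $\mathrm{BOS}\,w'cw''$ is $A_c(w')$. So the numerator and denominator of a head each consist of a term for BOS, one attention sum per letter $c$, and a term for the last position. All of these lie in $\mathcal F$. This proves the lemma for $|s|=1$.

For longer $s$, it suffices to show that $f\in\mathcal F$ implies $(w\mapsto f(wa))\in\mathcal F$. This follows by induction on $f$. The only nontrivial case is an attention sum. Its value at $wa$ is the attention sum at $w$ with query $\mathbf q(wa)$, plus $e^{\mathbf q(wa)\cdot\mathbf k(w)}h(w)$ if $a=c$. ∎

### B.2 Counter Lemma

*Proof of Lemma 5.5.* Write $\#^<[F]$ for the count over strictly earlier positions. It is $\#[F]-1$ if $F$ holds and $\#[F]$ otherwise, so comparisons involving it can be expressed by cases.

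The *state at* position $i$ will mean the state before reading $w_i$. For each state $p$, we construct a formula $B_p$ saying that this state is $p$. Then $L$ is defined by a disjunction of formulas $B_p\wedge Q_a$.

Take the components in topological order, and consider $\Gamma$. For $o\in\Gamma$, let $I_o$ say that the run has already entered $\Gamma$, and did so at $o$. If $\Gamma$ contains the initial state, $I_o$ is constant. Otherwise $I_o$ is $\#^<[F]\ge1$, where $F$ is the disjunction of $B_p\wedge Q_a$ over the transitions entering $\Gamma$ at $o$.

For each congruence in the refinement, and each of its classes $K$, we construct a formula $B_K$. It will be false before the run enters $\Gamma$. While the run is in $\Gamma$, it will hold iff the state is in $K$. For the one-class congruence, take $\bigvee_oI_o$.

Suppose the next step uses an integer counter $h$ with increments $\omega(K,a)$. While the run is in $\Gamma$, having entered at $o$, the value of $h$ at the current state is

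$$h(o)+\sum_{K,a}\omega(K,a)\,\#^<[B_K\wedge Q_a].$$

Comparing this term with constants, by cases on $I_o$, and conjoining with the old $B_K$ gives formulas for the refined classes.

At the end we have formulas $B_{\{p\}}$. Let $E$ be the disjunction of $B_{\{p\}}\wedge Q_a$ over the transitions leaving $\Gamma$. It first holds at the position where the run leaves. So we can take $B_p=B_{\{p\}}\wedge(\#^<[E]=0)$. ∎

## C Proof of the Pumping Theorem

### C.1 Expansions in One Variable

We work in the sector $-\pi/3<\arg z<5\pi/6$, and write $t=\log z$ and $\ell=|t|$. Functions may depend on two parameters: $\theta$, in an arbitrary set, and $\xi$, in an open subset $U$ of some $\mathbb C^k$.

A *region* is a set

$$\{(z,\xi):\alpha\le\arg z\le\alpha',\ |z|\ge R,\ \xi\in K\},$$

where $[\alpha,\alpha']\subset(-\pi/3,5\pi/6)$ and $K\subset U$ is compact. A statement holds *on large regions* if, for every $\theta,\alpha,\alpha',K$, it holds for some $R$. A *germ* is a function holomorphic near large regions.

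Constants $C$ may depend on $\theta,\alpha,\alpha',K$, but not on $n,z,\xi$, and may grow from line to line. We take $\ell\ge2$, so a factor $C^n$ can be absorbed into $\ell^{Cn}$.

**Definition C.1.** Let $\mathcal A$ be a unital complex algebra of functions of $(\theta,\xi)$, holomorphic in $\xi$. Put $\mathcal G_0[\mathcal A]=\mathcal A$. A germ $f$ belongs to $\mathcal G_{r+1}[\mathcal A]$ if it has *coefficients* $f_\beta\in\mathcal G_r[\mathcal A]$, indexed by a subset of some $\frac1d\mathbb Z$ that is bounded below, with the following property. On large regions, with $R$ independent of $\beta$ and $n$, all the $f_\beta(\log z)$ are holomorphic, and for all $n\ge1$,

$$|f_\beta(t)|\le(n\ell^C)^n\quad(\beta<n),\qquad\Big|f(z)-\sum_{\beta<n}f_\beta(t)z^{-\beta}\Big|\le\Big(\frac{n\ell^C}{|z|}\Big)^n.\tag{1}$$

The index set does not depend on $\theta$. Write $\mathcal G[\mathcal A]=\bigcup_r\mathcal G_r[\mathcal A]$.

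We use three further terms:

- The *base coefficients* of $f$ are the elements of $\mathcal A$ reached by repeatedly taking coefficients.
- We call $f$ *finite with limit* $a\in\mathcal A$ if $f=a$, or if all exponents $\beta$ are nonnegative and $f_0$ is finite with limit $a$. In that case $f\to a$ as $z\to\infty$ in any region.
- A *monomial* is a finite product of rational powers of $z,\log z,\log\log z,\dots$.

The following facts are direct from (1). We have $\mathcal G_r\subseteq\mathcal G_{r+1}$, and all elements grow at most polynomially. If $a\in\mathcal G_r$, then $a(\log z)\in\mathcal G_{r+1}$. Each $\mathcal G_r$ is a vector space. For $r\ge1$ it is closed under multiplication by rational powers of $z$, by shifting $n$ by a constant. In particular, monomials lie in $\mathcal G$. Cauchy's estimates on a slightly larger region show that $\mathcal G_r$ is closed under $\partial_z$, and under $\partial_\xi$ if $\mathcal A$ is.

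Suppose all exponents of $f$ are nonnegative. Then $|f|,|f_0|\le\ell^C$. Applying (1) at order $\lfloor\beta\rfloor+1\le(d+1)\beta$ gives $|f_\beta|\le(n\ell^C)^\beta$ for $0<\beta<n$. Put $f^{<n}(\lambda)=\sum_{\beta<n}f_\beta(t)\lambda^{d\beta}$. Summing a geometric series shows that, for any $\delta>0$ and large enough $C$,

$$|f^{<n}(\lambda)-f_0(t)|\le\delta\qquad\text{whenever }|\lambda|^d\le1/(n\ell^C).\tag{2}$$

**Lemma C.2.** *Let $A(\lambda)=\sum a_k\lambda^k$ be holomorphic and bounded by $B$ on the disc $|\lambda|^d\le1/M$. Let $|\varphi|\le B$. Suppose that, if $|z|\ge2^dM$, then $|\varphi-A(z^{-1/d})|\le B(M/|z|)^n$. Then*

$$|a_k|\le BM^{k/d},\qquad\Big|\varphi-\sum_{k<dn}a_kz^{-k/d}\Big|\le(3+dn)B\Big(\frac{2^dM}{|z|}\Big)^n.$$

*Proof.* The first bound is Cauchy's. Put $\rho=(M/|z|)^{1/d}$. If $\rho\le1/2$, the tail of the series is at most $2B\rho^{dn}$. Otherwise, $\varphi$ and each of the $dn$ terms is at most $B(2\rho)^{dn}$ in modulus. ∎

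With $B=\ell^C$ and $M=n\ell^C$, these bounds have the form (1).

**Lemma C.3 (products and substitution).**

(a) *$\mathcal G_r[\mathcal A]$ is an algebra. Products of finite elements are finite, and their limits multiply.*

(b) *Let $\mathcal A'$ be an algebra on the parameter domain $U\times U'$, closed under $\partial_{\xi'}$, and let $F\in\mathcal G_r[\mathcal A']$. Let $g$ be a vector of finite elements of $\mathcal G_r[\mathcal A]$, independent of $\xi$, whose limit satisfies $g^*(\theta)\in U'$ for all $\theta$. Suppose $a(\theta,\xi,g^*(\theta))\in\mathcal A$ for all $a\in\mathcal A'$. Then $F(z,\theta,\xi,g(z,\theta))\in\mathcal G_r[\mathcal A]$.*

*Proof.* Induct on $r$; the case $r=0$ is immediate. Choose a common $d$. After multiplying by powers of $z$, assume all exponents are nonnegative.

For the product $fg$, apply Lemma C.2 to $A=f^{<n}g^{<n}$, using (1) and (2).

For (b), fix $\theta$ and a closed ball in $U'$ centered at $g^*(\theta)$. By (2), for large $z$, both $g(z)$ and $g^{<n}(\lambda)$ lie in the ball of half the radius, whenever $|\lambda|^d\le1/(n\ell^C)$. Put

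$$A(\lambda)=\sum_{\beta<n}F_\beta\big(t,\xi,g^{<n}(\lambda)\big)\lambda^{d\beta}.$$

By (2) for $F$, we have $|A|\le\ell^C$ on such a disc. On the smaller ball, $F$ is $\ell^C$-Lipschitz in $\xi'$. So (1) for $g$ and for $F$ gives

$$|F(z,\xi,g(z))-A(z^{-1/d})|\le\ell^C(n\ell^C/|z|)^n$$

whenever $z^{-1/d}$ lies in the disc. Lemma C.2 now applies.

The Taylor coefficients of $A$ below order $dn$ do not depend on $n$. They are polynomials in the $g_\beta(t)$ and in the $\xi'$-derivatives of the $F_\beta$ evaluated at $(t,\xi,g_0(t))$. They are therefore holomorphic on a common region, and lie in $\mathcal G_{r-1}[\mathcal A]$ by induction. ∎

**Lemma C.4 (leading terms).** *If all base coefficients of $f\in\mathcal G[\mathcal A]$ vanish, then $f=0$. Otherwise $f=\mathfrak mg$, where $\mathfrak m$ is a monomial and $g$ is finite with a limit that is not the zero function.*

*Proof.* Induct on $r$. In the first case every $f_\beta$ is the zero germ, and so vanishes on the common region by the identity theorem. Taking $n=\lfloor|z|/(e\ell^C)\rfloor$ in (1) gives $|f|\le\exp(-|z|^{0.9})$ for large $z$.

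Watson's lemma (Balser, 2000) states that a function which is holomorphic and $O(\exp(-|z|^\kappa))$ near infinity, in a sector of opening greater than $\pi/\kappa$, is zero. Since $7\pi/6>\pi/0.9$, we get $f=0$.

In the second case, take the least $\beta$ for which $f_\beta$ has a nonzero base coefficient. The earlier coefficients vanish by the first case. By induction $f_\beta=\mathfrak m'g'$, and we take $\mathfrak m=z^{-\beta}\mathfrak m'(\log z)$. ∎

**Lemma C.5 (averages along rays).** *Let $u(s)=u_0+\omega s$, where $|\omega|=1$ and $-\pi/6<\arg\omega<2\pi/3$. Let $w$ be continuous and exponentially decaying on $[0,\infty)$. If $f\in\mathcal G_r[\mathcal A]$, then*

$$\int_0^\infty f(z+u(s))\,w(s)\,ds\in\mathcal G_r[\mathcal A].$$

*Proof.* The case $r=0$ is clear. Enlarge the given region so that it contains the direction $\omega$. The angle between $z$ and $\omega$ is bounded away from $\pi$. So for large $z$, the point $z+u(s)$ lies in a slightly larger region and has modulus at least $(|z|+s)/C$.

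We may assume that all exponents of $f$ are nonnegative. Otherwise write $f=z^k\tilde f$, expand $(z+u)^k$, and absorb the powers of $u$ into $w$.

Fix $s$, write $u=u(s)$, and put

$$A(\lambda)=\sum_{\beta<n}f_\beta\big(t+\log(1+u\lambda^d)\big)\,(1+u\lambda^d)^{-\beta}\lambda^{d\beta}.$$

Take $M=(n+s)\ell^C$ and $B=((1+s)\ell)^C$. On the disc $|\lambda|^d\le1/M$, the number $u\lambda^d$ is small, so (2) gives $|A|\le B$. If $|z|\ge2^dM$, then $A(z^{-1/d})$ is the truncated expansion of $f(z+u)$. Thus Lemma C.2 applies with $\varphi=f(z+u)$.

The Taylor coefficients of $A$ below order $dn$ do not depend on $n$. They are polynomials in $u$ whose coefficients are linear combinations of derivatives of the $f_\beta$. Their integrals against $w$ therefore lie in $\mathcal G_{r-1}[\mathcal A]$. Integrating the bounds of Lemma C.2 gives (1), because

$$\int_0^\infty(1+s)^C(n+s)^n|w(s)|\,ds\le(C'n)^n.\qquad∎$$

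**Lemma C.6 (summation).** *For every $f\in\mathcal G_r[\mathcal A]$, there is an $H\in\mathcal G_{r+1}[\mathcal A]$ with $H(z+1)-H(z)=f(z)$.*

*Proof.* We first find an antiderivative $F\in\mathcal G_{r+1}$, by induction on $r$. For $r=0$, take $F=zf$.

For $r\ge1$, we solve $g_\beta'+(1-\beta)g_\beta=f_\beta$, so that $z^{1-\beta}g_\beta(\log z)$ is an antiderivative of $z^{-\beta}f_\beta(\log z)$. For $\beta=1$, use the induction hypothesis. Otherwise put

$$g_\beta(t)=-\omega\int_0^\infty e^{(1-\beta)\omega s}f_\beta(t+\omega s)\,ds,$$

with $\omega=1$ if $\beta>1$, and $\omega=e^{7\pi i/12}$ if $\beta<1$. Lemma C.5 gives $g_\beta\in\mathcal G_{r-1}$.

Only finitely many $\beta$ are at most $1$, and these are accommodated by increasing $R$ and $C$. For $\beta>1$, the integration stays in the common region. Put $k=\lfloor\beta\rfloor+1$. Then (1) and $|t+s|\le\ell e^{s/\ell}$ give

$$|f_\beta(t+s)|\le(k\ell^C)^ke^{Cks/\ell}.$$

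For large $R$ we have $Ck/\ell\le(\beta-1)/2$ for all $\beta\ge1+1/d$ at once. Hence $|g_\beta(t)|\le2d(k\ell^C)^k$.

Let $E_n$ be the remainder in (1). For $n\ge2$, put

$$F(z)=\sum_{\beta<n}z^{1-\beta}g_\beta(\log z)-\int_z^\infty E_n(\zeta)\,d\zeta,$$

integrating radially. This is independent of $n$, and $F'=f$. Substituting $\zeta=ze^s$ bounds the integral by $C|z|(n\ell^C/|z|)^n$. After shifting $n$ by one, we obtain (1) for $F$.

Now let $\gamma$ be the contour that comes in along the ray $-\frac12+e^{-i\pi/12}s$ and goes out along the ray $-\frac12+is$. Put

$$H(z)=\frac1{2\pi i}\int_\gamma F(z+u)\Big(\frac\pi{\sin\pi u}\Big)^2du.$$

The kernel decays exponentially on both rays, so $H\in\mathcal G_{r+1}$ by Lemma C.5. The kernel has period one, and its only pole between $\gamma$ and $\gamma+1$ is at $0$. So $H(z+1)-H(z)$ is the residue there, which is $F'(z)=f(z)$. ∎

### C.2 Polynomials on Walks

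Fix $G$, $o$ and $X$ as in Theorem 5.3. We may assume $G$ has an edge, so that $X$ is nonempty. Let $x_1,x_2,\dots$ cycle through $X$, and let $V$ be the set of walks from $o$.

Let $1_p(v)$ indicate that $v$ ends at the vertex $p$. Let $\binom vs$ count the occurrences of the edge sequence $s$ as a subsequence of $v$. A *polynomial* of degree at most $n$ is a complex linear combination of the functions $1_p(v)\binom vs$ with $|s|\le n$. Polynomials form an algebra, as one sees by classifying pairs of occurrences according to how they interleave and overlap.

For a loop $x$ at $o$, put $\Delta_xa(v)=a(xv)-a(v)$. Since $\binom{xv}s=\sum_{s=s's''}\binom x{s'}\binom v{s''}$, the operator $\Delta_x$ lowers degrees and annihilates degree zero. Hence

$$a(x^Nv)=\sum_k\binom Nk\Delta_x^ka(v)\tag{3}$$

is a polynomial in $N$. Write $\operatorname{top}_xa$ for its leading coefficient. This is a polynomial in $v$, and it is nonzero if $a$ is.

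**Lemma C.7.** *For any polynomial $a$ and any $m$, applying $\operatorname{top}_{x_{m+1}},\operatorname{top}_{x_{m+2}},\dots$ in turn eventually yields a fixed function that depends only on the endpoint of $v$.*

*Proof.* If $\Delta_xa=0$, then $\operatorname{top}_xa=a$. Otherwise $\operatorname{top}_x$ lowers the degree. So the sequence stabilizes at a polynomial $a$ that is *invariant*, meaning that $\Delta_xa=0$ for all $x\in X$.

We show by induction on the degree that an invariant polynomial depends only on the endpoint. Degree zero is clear. Otherwise, fix a vertex $p$. For each vertex $p'$ choose a walk $b_{p'}$ from $p'$ to $p$, with $b_p$ empty. For $v$ ending at $p'$, put $\tilde a(v)=a(vb_{p'})$.

For an edge $e$ from $p'$ to $p''$, consider the function on walks ending at $p'$ given by

$$\tilde a(ve)-\tilde a(v)=a(veb_{p''})-a(vb_{p'}),$$

extended by zero. It is invariant. It has smaller degree, because the top-degree terms cancel. By induction it equals a constant $\omega(e)$ on those walks.

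Thus $\tilde a(v)$ is a constant plus the total $\omega$-weight of $v$. By invariance, every $x\in X$ has weight zero. Since $X$ spans $G$, so does every closed walk. By strong connectivity, the weight of $v$ depends only on its endpoint. Hence $a$ is constant on walks ending at $p$. ∎

### C.3 Expansions in Several Variables

We define algebras $\mathcal K_m$ of functions of $(N_1,\dots,N_m,\xi)$. In parallel, we define algebras $\mathcal K_m^V$ of functions that also depend on $v\in V$. Statements about $\mathcal K_m$ apply to both unless we distinguish them.

At level $0$, the *domain* is a single point for $\mathcal K_0$, and $V$ for $\mathcal K_0^V$. The algebra $\mathcal K_0$ consists of the holomorphic functions on $U$. The algebra $\mathcal K_0^V$ is spanned by their products with polynomials in $v$.

A *domain* of level $m\ge1$ is a set

$$D=\{(N,\theta):\theta\in D',\ N\in\mathbb N,\ N\ge J(\theta)\},$$

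where $D'$ is a domain of level $m-1$ and $J:D'\to\mathbb N$ is any function. The first coordinate is $N_1$. Thus a domain expresses $N_1\gg\dots\gg N_m\gg|v|$. Finite intersections of domains are domains.

A function on $D\times U$ belongs to $\mathcal K_m(D,U)$ if two conditions hold:

- For each $\theta\in D'$, it has an interpolation in $N$ that is holomorphic near $[J(\theta),\infty)\times U$.
- For large real $z$, locally uniformly in $\xi$, these interpolations agree with a germ in $\mathcal G[\mathcal K_{m-1}(D',U)]$.

By Lemma C.3(a), this is an algebra. It is closed under $\partial_\xi$, and membership survives shrinking $D$. We omit $U$ when there is no parameter $\xi$, and omit $D$ to mean "on some domain".

An element of $\mathcal K_m$ is *finite with limit* $a\in\mathcal K_0$ if its germ is finite and the limit of that germ is, recursively, finite with limit $a$. A *monomial* is now a product of monomials in the separate $N_i$. Monomials are positive elements of $\mathcal K_m$ on small enough domains.

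**Lemma C.8.**

(a) *An element of $\mathcal K_m(D)$ either vanishes on $D$, or equals $\mathfrak mg$ on a smaller domain, where $\mathfrak m$ is a monomial and $g$ is finite with nonzero limit.*

(b) *If $g\in\mathcal K_m$ is finite with limit $a$, and $\delta>0$, then $|g-a|<\delta$ on some domain.*

(c) *Let $F\in\mathcal K_m(D,U\times U')$. Let $g$ be a vector of finite elements of $\mathcal K_m(D)$ whose limit is a constant point of $U'$. Then substituting $\xi'=g$ in $F$ gives an element of $\mathcal K_m$.*

*Proof.* (a) Suppose all base coefficients of the germ vanish on $D'$. By Lemma C.4 the germ is zero, and the identity theorem makes each interpolation vanish on all of $[J(\theta),\infty)$. Otherwise, factor out a monomial in $N_1$ by Lemma C.4, and apply the induction hypothesis to the resulting limit.

(b) Choose the thresholds in turn, from $N_m$ to $N_1$.

(c) Choosing thresholds in the same order, shrink $D$ so that the interpolations of $g$ and of all its successive limits take values in $U'$. On this domain, Lemma C.3(b) and induction on $m$ show that the substitution maps all of $\mathcal K_m(D,U\times U')$ into $\mathcal K_m(D,U)$. ∎

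**Lemma C.9.**

(a) *We have $\mathcal K_m\subseteq\mathcal K_{m+1}$, ignoring the last variable, and $\mathcal K_m\subseteq\mathcal K_m^V$.*

(b) *Let $F\in\mathcal K_m(D,U)$ with $m\ge1$ and no variable $v$, and let $J$ be the threshold for $N_m$. Then $\sum_{J\le j<N_m}F(N_1,\dots,N_{m-1},j,\xi)\in\mathcal K_m$.*

(c) *If $F\in\mathcal K_m^V$ and $e$ is an edge, then $\sum_{v=v'ev''}F(N_1,\dots,N_m,v',\xi)\in\mathcal K_m^V$.*

(d) *Let $F\in\mathcal K_m^V$, with no parameter $\xi$, and let $x$ be a loop at $o$. Then $F(N_1,\dots,N_m,x^{N_{m+1}}v)\in\mathcal K_{m+1}^V$. If $F$ is finite with limit $a$, the new function is a power of $N_{m+1}$ times a finite element with limit $\operatorname{top}_xa$.*

*Proof.* Each operation has the form $(\Lambda F)(\tilde\theta)=\sum_{\theta\in I(\tilde\theta)}F(\theta)$, where the sets $I(\tilde\theta)$ are finite.

Suppose $\Lambda$ maps one of our algebras into another. Then it still does so when a leading variable $N$ is added to both. Indeed, take $\max_{\theta\in I(\tilde\theta)}J(\theta)$ as the new threshold. The estimates (1) survive finite sums, the exponents do not depend on $\theta$, and $\Lambda$ acts on the base coefficients. For the same reason, $\Lambda$ preserves finiteness in $N$ and commutes with the limit in $N$.

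It therefore suffices to treat the lowest level. There, (a) is clear and (d) is (3).

For (c), summing $1_p(v')\binom{v'}s$ gives $\binom v{se}$ if $e$ starts at $p$, and gives $0$ otherwise.

For (b) with $m=1$, take $H$ from Lemma C.6, and continue it to $[J,\infty)$ by $H(z)=H(z+1)-F(z)$. The sum is $H(N_1,\xi)-H(J,\xi)$, which lies in $\mathcal K_1$. ∎

### C.4 Completing the Proof

Put $u_m=yx_1^{N_1}\cdots x_m^{N_m}$. Call $f:\Sigma^*\to\mathbb R$ *tame* if both of the following hold:

- **(T1)** $f(u_ms)\in\mathcal K_m$ for every $m\ge0$ and every fixed string $s$.
- **(T2)** $f(u_mv)\in\mathcal K_m^V$ for all large $m$.

**Lemma C.10.** *Let $f$ be tame, let $p$ be a vertex, and let $m$ be large. On some domain, restricted to walks $v$ ending at $p$, either $f(u_mv)=0$ throughout, or*

$$f(u_mv)=\mathfrak mg,$$

*where $\mathfrak m$ is a monomial and $g\in\mathcal K_m^V$ is finite with a constant limit $c\in\mathbb R\setminus\{0\}$. If $f$ is bounded, then $\mathfrak mg$ is itself finite with a constant real limit. The same statements hold for $f(u_ms)$ in $\mathcal K_m$, for all $m$ and $s$.*

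*Proof.* Apply Lemma C.8(a) to $1_p(v)f(u_mv)$, at a level where (T2) holds. If this function vanishes on a domain, the same is true at all later levels.

Otherwise it equals $\mathfrak mg$, where the limit of $g$ is a nonzero polynomial supported on walks ending at $p$. By Lemmas C.9(d) and C.7, at all sufficiently late levels we have such a factorization with limit $c\,1_p$, where $c\ne0$. Replace $g$ by $g+c(1-1_p)$. The constant $c$ is real because $f$ is.

If $f$ is bounded, then $\mathfrak m$ cannot tend to infinity as $N_1,\dots,N_m$ go to infinity in that order. So either $\mathfrak m=1$ or its first nonzero exponent is negative. In both cases $\mathfrak m$ is finite with a constant limit.

For a fixed $s$, the limit given by Lemma C.8(a) is already a constant. ∎

**Lemma C.11.** *Every $f\in\mathcal F$ is tame.*

*Proof.* Constants are tame, and operation 1 preserves tameness. For the other operations, we prove (T2) by treating each endpoint $p$ separately, multiplying by $1_p$, and adding. The proof of (T1) is the same without this step.

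*Operation 2.* In the zero case of Lemma C.10, all three results are zero. Otherwise, on a small enough domain,

$$\operatorname{sgn}f=\operatorname{sgn}c,\qquad1/f=\mathfrak m^{-1}g^{-1},\qquad|f|^{1/2}=\mathfrak m^{1/2}(g\operatorname{sgn}c)^{1/2}.$$

Lemma C.8(c) applies, since inversion and square root are holomorphic near the respective limits.

*Operation 3.* The argument is finite with a constant real limit, and $\Phi$ is holomorphic near that limit. Apply Lemma C.8(c).

*Operation 4.* Let $c$ now denote the letter in the attention sum. Treat the query as a free complex parameter, and put

$$E(w',\xi)=e^{\xi\cdot\mathbf k(w')}h(w'),\qquad Z(w,\xi)=\sum_{w=w'cw''}E(w',\xi).$$

Since $\mathbf k$ is bounded, Lemmas C.10 and C.8(c) show that $E$ satisfies (T1) and (T2), with $\xi$ ranging over the whole space. We show that $Z$ does too, by splitting the sum according to the location of the displayed $c$.

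- Positions in $y$ contribute an entire function of $\xi$.
- Positions in $x_r^{N_r}$ contribute $\sum_{j<N_r}E(u_{r-1}x_r^js,\xi)$, for each $s$ such that $sc$ is a prefix of $x_r$. By (T1), the summand lies in $\mathcal K_r$ as a function of $(N_1,\dots,N_{r-1},j)$, with some threshold $J$ for $j$. The sum over $j\ge J$ lies in $\mathcal K_r$ by Lemma C.9(b). Each of the finitely many terms with $j<J$ lies in $\mathcal K_{r-1}$, by (T1) for the fixed string $x_r^js$.
- Positions in a fixed suffix contribute finitely many elements of $\mathcal K_m$, by (T1).
- Positions in a variable suffix $v$ contribute an element of $\mathcal K_m^V$ for large $m$, by (T2) and Lemma C.9(c) for the edges labeled $c$.

By Lemma C.9(a), these contributions can be added. Finally, $\mathbf q$ is bounded, so Lemmas C.10 and C.8(c) allow the substitution $\xi=\mathbf q(w)$. ∎

*Proof of Theorem 5.3.* Let $p$ be the common endpoint of $v$ and $v'$. By Lemmas C.11, C.10 and C.8(b), there are an $m$ and a domain on which $\operatorname{sgn}f(u_m\,\cdot\,)$ is constant over walks ending at $p$. Choose $N_m,N_{m-1},\dots,N_1$ in turn above the thresholds for both $v$ and $v'$. Then $u=x_1^{N_1}\cdots x_m^{N_m}$ has the required property. ∎
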